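\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\PGL}{\operatorname{PGL}}

\title{Uniform boundedness of generalized Diophantine tuples\\ over $\F_q[x]$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A set has property $D_k(n)$ if $ab+n$ is a $k$-th power for any two of its distinct elements $a,b$. Over the integers, such sets are conjectured to have bounded size. We prove the analogue of this conjecture over $\F_q[x]$, in every sufficiently large characteristic $p$ and for every exponent $k\ge2$ prime to $p$: such a set has $O(q)$ elements, uniformly in $k$ and $n$. For squares, the order $q$ is attained. For $k\ge3$ we obtain an absolute bound over every field of characteristic $0$ or of large characteristic, apart from rescaled tuples of constants. These results hold although the uniformity conjecture for rational points on curves, on which the integer prediction rests, is false over $\F_q(x)$.
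\end{abstract}
\maketitle

\section{Introduction}

Let $k\ge2$, and let $n$ be a nonzero element of an integral domain. A subset $A$ of the domain is a \emph{Diophantine tuple with property $D_k(n)$} if $ab+n$ is a $k$-th power, possibly zero, whenever $a,b\in A$ are distinct. A central question is whether $|A|$ can be bounded independently of $n$; see \cite{D24} for its history. Over the integers, sieve methods give $|A|\ll_k\log(2|n|)$ \cite{D04,DKM22}. A bound independent of $n$ would follow from the uniformity conjecture for rational points on curves of a given genus \cite{CHM}.

The same question has been studied over $\F[x]$, where $\F$ is algebraically closed of characteristic $0$. For constant $n$ it was answered by Dujella and Luca \cite{DL07}; see also \cite{DJ10}. Tsang and Yip \cite{TY26} recently treated arbitrary $n$ and showed that $|A|\le6$ for $k\ge18$, outside an explicit family. They apply Mason--Stothers type theorems to a $3\times3$ determinant, and this requires both a large exponent and characteristic $0$.

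The closest analogue of $\Z$ is the ring $\F_q[x]$, and here the reason for expecting a uniform bound breaks down. Concei\c c\~ao, Ulmer, and Voloch \cite{CUV12} constructed smooth non-isotrivial curves of fixed genus over $\F_p(x)$ with arbitrarily many rational points. We show that Diophantine tuples are nevertheless uniformly bounded, including in the classical case $k=2$. We know of no earlier bound independent of $n$ in positive characteristic.

Call a tuple $A\subset\F[x]$ \emph{exceptional} if $A\subset s\F$ and $n\in s^2\F$ for some $s\in\F[x]$. Exceptional tuples can be infinite when $\F$ is infinite.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $\F$ be a field of characteristic $0$ or $p>C$, let $k\ge2$ be nonzero in $\F$, and let $n\in\F[x]\setminus\{0\}$. Let $A\subset\F[x]$ be a nonexceptional Diophantine tuple with property $D_k(n)$.
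\begin{enumerate}
\item If $k\ge3$, or if $\F$ has characteristic $0$, then $|A|\le C$.
\item If $k=2$ and $\F$ has characteristic $p$, then $|A|\le C\,|\F\cap\overline{\F}_p|$.
\end{enumerate}
\end{thm}

An exceptional tuple in $\F_q[x]$ has at most $q$ elements, so we obtain the following.

\begin{cor}\label{cor:main}
Let $q$ be a power of a prime $p>C$, and let $k\ge2$ be prime to $p$. For every nonzero $n\in\F_q[x]$, every Diophantine tuple in $\F_q[x]$ with property $D_k(n)$ has at most $Cq$ elements.
\end{cor}

The distinction between $k=2$ and $k\ge3$ is necessary. For every $q\equiv1\pmod4$ we construct a nonexceptional tuple in $\F_q[x]$ with $k=2$ and $q+1$ elements. Our proof uses compactness and gives no value for $C$. It leaves open the finitely many characteristics $p\le C$, as well as the problem over $\Z$.

We deduce Theorem~\ref{thm:main} from a projectively invariant statement. Let $\F$ be algebraically closed and put $K=\F(x)$. A \emph{$k$-configuration} is a set $A\subset\PP^1(K)$ together with an involution $\sigma\in\PGL_2(K)$ such that the cross-ratio
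\[
 (a_1,a_2;\sigma a_3,\sigma a_4)
\]
is a $k$-th power in $K$ whenever $a_1,\dots,a_4\in A$ are distinct and the four displayed points are distinct. It is \emph{constant} if all cross-ratios of $A\cup\sigma A$ lie in $\F$. Diophantine tuples correspond to $\sigma(z)=-n/z$.

\begin{prop}\label{prop:main}
There is an absolute constant $C_1$ with the following property. Suppose that $\F$ has characteristic $0$ or $p>C_1$, and that $k\ge2$ is nonzero in $\F$. Then every $k$-configuration with at least $C_1$ points contains a set $A_0$ of five points, disjoint from $\sigma A_0$, such that either
\begin{enumerate}
\item[(i)] $(A_0,\sigma)$ is constant; or
\item[(ii)] $k=2$, the characteristic is positive, and all cross-ratios of the image of $A_0$ in $\PP^1/\sigma$ lie in $\overline{\F}_p$.
\end{enumerate}
\end{prop}

The $k$-th power condition forces the graphs of the functions $a$ and $\sigma b$ to be tangent where they meet. A determinant in these functions and their derivatives then shows that they satisfy a first-order differential equation. In characteristic $p$, distinct solutions of such an equation can be tangent everywhere, and most of our work lies beyond this point. We show that the equation has the form $z'=R(z)$, then that $R$ has exactly one pole, and finally that the solutions come from the Frobenius map.

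Several ingredients have earlier models. Ellenberg, Solymosi, and Zahl \cite{ESZ16} count tangencies by lifting curves to their first jets. Vojta \cite{V00}, following Bogomolov, uses symmetric differentials to obtain differential equations for squares in function fields. Lemma~\ref{lem:targets} is a weak substitute, valid in large characteristic, for Yamanoi's second main theorem \cite{Y04}. Lemma~\ref{lem:wronskian} adapts the Wronskian method of Corvaja and Zannier \cite{CZ13}.

\medskip
\textbf{Organization of the paper.} Section~\ref{sec:warmup} constructs the large tuples for $k=2$, and Section~\ref{sec:prelim} collects our tools. Sections~\ref{sec:ode}--\ref{sec:onepole} prove Proposition~\ref{prop:main}. Section~\ref{sec:end} deduces Theorem~\ref{thm:main}.

\section{A warm-up: large tuples for $k=2$}\label{sec:warmup}

If $Q$ is a prime power and $u,w\in\F_Q$, then $(x-u)^{Q-1}=1+(x^Q-x)/(x-u)$, so
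\begin{equation}\label{eq:frob}
 (x-u)^{Q-1}-(x-w)^{Q-1}=\frac{(u-w)(x^Q-x)}{(x-u)(x-w)}.
\end{equation}

\begin{thm}\label{thm:example}
If $q\equiv1\pmod4$, then for some $n\ne0$ the ring $\F_q[x]$ contains a nonexceptional Diophantine tuple with property $D_2(n)$ and $q+1$ elements.
\end{thm}

\begin{proof}
Put $Q=q^2$. For $u\in\F_q$, let $z_u=(x-u)^{(Q-1)/2}$, and let $N_u$ be the set of $s\in\F_Q$ for which $s-u$ is a nonsquare. This set is disjoint from $\F_q$ and stable under $s\mapsto s^q$. By Euler's criterion and \eqref{eq:frob}, for $u\neq w$ we have
\[
 z_u+1=\prod_{s\in N_u}(x-s),\qquad z_u+z_w=2\prod_{s\in N_u\triangle N_w}(x-s).
\]
Hence the nonconstant functions $a_u=(z_u-1)/(z_u+1)$ satisfy
\[
 a_ua_w-1=-\frac{2(z_u+z_w)}{(z_u+1)(z_w+1)}=-4\prod_{s\in N_u\cap N_w}(x-s)^{-2},
\]
which is a square in $\F_q(x)$. With $D=\prod_u(z_u+1)$, take $A=\{0\}\cup\{Da_u:u\in\F_q\}$ and $n=-D^2$.
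\end{proof}

\section{Preliminaries}\label{sec:prelim}

Until Section~\ref{sec:end}, the field $\F$ is algebraically closed and $K=\F(x)$. In characteristic $0$ we read $p=\infty$ in inequalities. A prime denotes $d/dx$, and $\cC$ is the kernel of this derivation. Thus $\cC=K^p$ in characteristic $p$, and $\cC=\F$ in characteristic $0$.

\subsection{Heights and trees}
The height $h(y)$ of $y\in\PP^1(K)$ is its degree as a rational function. Let $[y,z]$ be the determinant of homogeneous coordinates of $y$ and $z$, and put
\[
 (y_1,y_2;y_3,y_4)=\frac{[y_1,y_3][y_2,y_4]}{[y_1,y_4][y_2,y_3]}.
\]
For a place $v$, with uniformizer $t$, let $\lambda_v(y,z)=v([y,z])$, computed with coordinates that are primitive at $v$. We say that $y$ and $z$ are \emph{congruent} at $v$ if $\lambda_v(y,z)>0$. For $y\ne z$,
\begin{equation}\label{eq:product}
 \sum_v\lambda_v(y,z)=h(y)+h(z).
\end{equation}
The derivation preserves every valuation ring, including the one at infinity, and $v(f')\ge v(f)-1$.

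We use three consequences of the Riemann--Hurwitz formula for $y\in K\setminus\cC$. First, all but at most three fibers of $y$ contain an unramified point. Second, we have the Mason--Stothers inequality \cite{M84}
\begin{equation}\label{eq:mason}
 h(y)\le\#\{v: y\text{ is congruent to }0,1,\text{ or }\infty\}.
\end{equation}
Third, if $r_v(y)$ is the different exponent of $y$ at $v$, then
\begin{equation}\label{eq:ram}
 \lambda_v(y,u)\le1+r_v(y)\quad\text{for all }u\in\PP^1(\cC),\qquad \sum_vr_v(y)\le2h(y).
\end{equation}

The \emph{frame} of three points is the coordinate in which they are $0,1,\infty$. When convenient, we follow it by a constant M\"obius transformation to make the points under discussion finite. The \emph{level} of a set of points is the largest power $Q$ of $p$ such that all its cross-ratios lie in $K^Q$; it is $\infty$ if they all lie in $\F$. A $k$-configuration for which $A\cup\sigma A$ has finite level $Q$ is defined over $K^Q$ in the frame of any three of its points. Taking $Q$-th roots gives a $k$-configuration of level $1$, because $p\nmid k$.

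The \emph{tree} of a finite set of points at $v$ is the union of the geodesics joining them in the Bruhat--Tits tree. Its branch points are its \emph{vertices}. The segments joining adjacent vertices are its \emph{edges}, and an edge $E$ has an integer length $e_E\ge1$. Each point hangs from one vertex by a ray, which is not counted as an edge. We use the following standard facts.
\begin{itemize}
\item The valuation of $(y_1,y_2;y_3,y_4)$ is the signed length of the overlap of the paths $y_1y_2$ and $y_3y_4$.
\item In any coordinate, each unit segment of an edge cuts off a class of the equivalence relation $\lambda_v\ge d$, for some $d\ge1$. The class and $d$ determine the segment.
\item There is a \emph{central} vertex, at which each branch contains at most half of the points.
\end{itemize}

\subsection{Passing to a limit}\label{subsec:limit}
Suppose that Proposition~\ref{prop:main} is false. We take an ultraproduct of counterexamples for $C_1=1,2,\dots$, and work in the resulting $\aleph_1$-saturated nonstandard universe until the end of Section~\ref{sec:onepole}. We obtain internal objects $\F,K,k,p,A,\sigma$, where $A$ and $p$ are infinite and no five points satisfy the conclusion of the proposition. Heights, levels, and numbers of places are now nonstandard integers. As an abstract field, $K$ has characteristic $0$. All polynomials and varieties \emph{over} $K$ will have standard degree. Let $\Omega$ be an algebraic closure of $K$.

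By Ramsey's theorem and saturation, $A$ contains an indiscernible sequence $(z_i)_{i\in\Z}$ of distinct points, indexed by the standard integers; see \cite[Section 5.2]{Mar02}. Thus the truth of any internal, projectively invariant statement about $\sigma,z_{i_1},\dots,z_{i_N}$ depends only on the order of the indices. A statement made in a frame involves the indices of that frame as well. In particular, the points $z_i,\sigma z_i$ are all distinct.

We compare quantities with a positive integer $H$, the \emph{scale}, which is specified in each argument. A number $X$ is \emph{negligible} if $X/H$ is infinitesimal. A set of places is negligible if its cardinality is, and an element of $K$ is negligible if its height is. The negligible elements form a differential subfield $\cE$. Both $\cE$ and $\cC$ are algebraically closed in $K$. Implied constants are standard. For a standard parameter $N\to\infty$, the notation $X_N=o(H)$ means that the standard part of $X_N/H$ tends to $0$.

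By first substituting $x^M$ for $x$, with $M$ infinite and prime to $p$, we may assume that all our scales are infinite. Standard integers are then negligible. By \eqref{eq:product}, two distinct points of $\PP^1(\cC)$ of height $O(H)$ are congruent only at a negligible set of places.

\subsection{Counting intersections}

\begin{lem}\label{lem:depth}
Let $\Phi\in K[X,Y]$, and let $z\in K$ satisfy $\Phi(z,z')=0$ and $\Phi_Y(z,z')\ne0$. Suppose that $z$ and the coefficients of $\Phi$ have height at most $h_0$. Consider the pairs $(v,d)$, with $v$ finite and $2\le d<p$, such that $d=v(y-z)$ for some $y\in K$ with $\Phi(y,y')=0$. There are $O_{\deg\Phi}(h_0)$ such pairs. If $\Phi$ is linear in $Y$, one may also allow $d=1$.
\end{lem}

\begin{proof}
Write $\Phi(z+X,z'+Y)/\Phi_Y(z,z')=Y+cX+\Psi(X,Y)$, where $\Psi$ has no terms of degree less than $2$. Let $\kappa_v\ge0$ be the largest pole order of a coefficient, so that $\sum_v\kappa_v\ll h_0$. With $\delta=y-z$ we have
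\[
 \delta'/\delta+c=-\Psi(\delta,\delta')/\delta.
\]
If $d\ge\kappa_v+2$, the right side is regular at $v$, and taking residues determines $d$ modulo $p$. If moreover $\kappa_v=0$, then $p\mid d$. Hence $v$ contributes at most $2\kappa_v$ pairs. If $\Phi$ is linear in $Y$, then $X\mid\Psi$, and the same argument excludes $d=1$ when $\kappa_v=0$.
\end{proof}

Let $s(y,z)$ and $\mu(y,z)$ be the numbers of places with $\lambda_v(y,z)=1$ and with $\lambda_v(y,z)\ge2$, respectively.

\begin{lem}\label{lem:targets}
Let $h(y)=H$, and let $e_1,\dots,e_N\in\cE$ be distinct, with $N$ standard.
\begin{enumerate}
\item For each standard $D\ge1$, all but at most $D^2$ indices $j$ satisfy $\mu(y,e_j)\le7H/D$.
\item If $N\ge800$ and every $s(y,e_j)$ is negligible, then all cross-ratios of $y,e_1,\dots,e_N$ lie in $\cC$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Outside a negligible set, a place counted by $\mu(y,e_j)$ satisfies $(y,y')\equiv(e_j,e_j')$, and it is counted for only one $j$.

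Suppose that no nonzero $\Phi\in\cE[X,Y]$ of degree at most $D$ vanishes at $(y,y')$. Given $\lceil D^2/2\rceil$ indices, choose a nonzero $\Phi$ of this degree vanishing at the corresponding points $(e_j,e_j')$. Then $\Phi(y,y')$ has at most $3DH$ zeros. So one of these indices has $\mu(y,e_j)\le7H/D$, which proves the assertion.

Otherwise, choose a relation $\Phi(y,y')=0$ of least degree. It is irreducible and involves $Y$, since $y$ is transcendental over $\cE$. By B\'ezout's theorem, all but at most $D^2$ of the points $(e_j,e_j')$ satisfy $\Phi\ne0$ or $\Phi_Y\ne0$. If $\Phi(e_j,e_j')\ne0$, then $\mu(y,e_j)$ is negligible, because this element has negligibly many zeros. In the remaining case $\mu(y,e_j)$ is negligible by Lemma~\ref{lem:depth}, since only $O(H/p)$ places have $\lambda_v(y,e_j)\ge p$.

(2) By (1) with $D=28$, three indices satisfy $\mu(y,e_j)\le H/4$. In the frame of these three points, \eqref{eq:mason} forces $y\in\cC$. If another $e_j$ were not in $\cC$, then \eqref{eq:product} and \eqref{eq:ram}, applied to $e_j$, would show that $H-s(y,e_j)$ is negligible.
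\end{proof}

\begin{lem}\label{lem:constants}
Let $y\in K\setminus\cC$, and let $u_1,u_2,\dots\in\PP^1(\cC)$ be distinct and indiscernible over $y$ and $H$. Suppose that all these points have height $O(H)$. Then $\mu(y,u_j)$ is negligible. If $s(y,u_j)$ is also negligible, then so is the cross-ratio of $y$ and any three of the $u_j$.
\end{lem}

\begin{proof}
Outside a negligible set of places, $u_1,\dots,u_N$ are pairwise incongruent. Hence \eqref{eq:ram} gives $\sum_{j\le N}\mu(y,u_j)\ll H$, uniformly in $N$. The ratios $\mu(y,u_j)/H$ all have the same standard part, which must be $0$. The second assertion follows from \eqref{eq:mason}.
\end{proof}

\subsection{A Wronskian lemma and a descent lemma}

\begin{lem}\label{lem:wronskian}
Let $f_0,\dots,f_N\in K$ be linearly independent over $\cC$. Let $S$ and $Z$ be disjoint sets of places. Suppose that all the $f_j/f_0$ are units outside $S$ and are congruent to $1$ on $Z$. Then
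\[
 N|Z|\le\sum_v\max_jv(f_j)+N^2|S|.
\]
\end{lem}

\begin{proof}
By the product formula we may assume $f_0=1$. The Wronskian $w$ of $f_1-1,\dots,f_N-1$ is nonzero and vanishes to order at least $N$ on $Z$. Up to sign, it is the determinant with columns $(1,f_j,f_j',\dots,f_j^{(N-1)})^T$, for $0\le j\le N$. Dividing each column by $f_j$ shows that $v(w/\prod f_j)\ge-\max_jv(f_j)-N^2$ on $S$, and that $w/\prod f_j$ is regular elsewhere. Now sum over all places.
\end{proof}

\begin{lem}\label{lem:descent}
Let $\Omega_0\subset\Omega$ be an algebraically closed subfield, let $Z$ be a normal projective variety over $\Omega_0$, and let $f\in\Omega(Z)^\times$.
\begin{enumerate}
\item If the divisor of $f$ is defined over $\Omega_0$, then $f\in\Omega^\times\cdot\Omega_0(Z)$.
\item If $V\dashrightarrow Z$ is a dominant map over $\Omega_0$ and $f$ is a square in $\Omega(V)$, then every prime divisor along which $f$ has odd order is defined over $\Omega_0$.
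\end{enumerate}
\end{lem}

\begin{proof}
Part (1) holds because spaces of sections commute with extension of scalars. For (2), after shrinking $V$ the map is smooth and surjective onto a dense open subset of $Z$ defined over $\Omega_0$. A prime divisor not defined over $\Omega_0$ meets this subset, so its pullback is nonempty and reduced.
\end{proof}

\section{Proof of Proposition~\ref{prop:main}: a differential equation}\label{sec:ode}

\subsection{Normalizing heights and levels}
For a finite set $I$ of indices, let $Q(I)$ be the level of $\{z_i,\sigma z_i:i\in I\}$, and let $h(I)$ be the largest height of a cross-ratio of this set. If $|I\cap J|\ge3$, then working in a common frame gives
\begin{equation}\label{eq:glue}
 Q(I\cup J)=\min\{Q(I),Q(J)\},\qquad h(I\cup J)\ll h(I)+h(J).
\end{equation}
Any two $4$-element sets of indices can be moved to a common one by \emph{shifts}, each of which deletes the least index and adds a new greatest one.

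\begin{lem}\label{lem:levels}
In positive characteristic, after possibly reversing the order of the indices, one of the following holds.
\begin{enumerate}
\item[(a)] $Q(I)$ is the same for all $I$ with $|I|\ge4$.
\item[(b)] For $J\subset\{1,2,\dots\}$ with $|J|\ge4$, the level $Q(\{0\}\cup J)$ is independent of $J$ and is smaller than $Q(J)$.
\end{enumerate}
\end{lem}

\begin{proof}
If a shift preserves the level, then (a) holds by indiscernibility and \eqref{eq:glue}. Otherwise we may assume that shifts increase it. Since $Q(J)$ is attained on a $4$-element subset, we get $Q(\{0\}\cup J)<Q(J)$. For $J\subset J_1$, it now follows from \eqref{eq:glue} that $Q(\{0\}\cup J_1)=Q(\{0\}\cup J)$.
\end{proof}

\begin{lem}\label{lem:normalize}
We may assume that the following hold, with the scale $H=h(\{0,1,2,3\})$.
\begin{enumerate}
\item $H\ll h(I)\ll H$ whenever $|I|=4$.
\item For $i<j<l<m$, neither $(z_l,z_m;\sigma z_i,\sigma z_j)$ nor $(z_i,\sigma z_j;\sigma z_l,\sigma z_m)$ is negligible.
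\item Not all cross-ratios of the points $z_i,\sigma z_i$ lie in $\cC$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $H>0$, since alternative (i) of Proposition~\ref{prop:main} fails.

(1) If a shift changes $h(I)$ by a bounded factor, we are done. Otherwise, after reversing the order, $h(J)/h(\{i\}\cup J)$ is infinitesimal whenever $i<\min J$ and $|J|\ge4$. Restrict to the indices $0,\dots,803$, and take roots so that their cross-ratios do not all lie in $\cC$. For $0\le i\le3$, use a frame from the later indices and the scale $h(z_i)$. All later points are then negligible. Since $(z_i,z_m;\sigma z_j,\sigma z_l)$ is a $k$-th power, $s(z_i,\sigma z_j)$ is negligible for $j>i$. By Lemma~\ref{lem:targets}(2), the points $z_0,\dots,z_3,\sigma z_1,\dots,\sigma z_{803}$ lie in $\PP^1(\cC)$ in a common frame. Then $\sigma$ is defined over $\cC$, and hence so are all the points, a contradiction.

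(2) If two sets have negligible cross-ratios and share three points, then their union has negligible cross-ratios. If the first cross-ratio is negligible, then indiscernibility and (1) give this property for every set $\{\sigma z_i:i\le j\}\cup\{z_i:i>j\}$. It then holds for the union of these sets, which is absurd. For the second cross-ratio, use the sets $\{z_i:i\le j\}\cup\{\sigma z_i:i>j\}$.

(3) This is clear in characteristic $0$. In case (a) of Lemma~\ref{lem:levels}, we take roots of the whole sequence. In case (b), take roots so that, in the frame $\sigma z_1,\sigma z_2,\sigma z_3$, all points with positive index lie in $\PP^1(\cC)$ but $z_0$ does not. For $j,l\ge4$, the points $z_1,\sigma z_j,\sigma z_l$ are pairwise incongruent outside a negligible set. The $k$-th power condition therefore makes $s(z_0,\sigma z_j)$ negligible. Lemma~\ref{lem:constants} now contradicts (2).
\end{proof}

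Fix the frame $z_{-1},z_0,z_1$. All the points have height $O(H)$, uniformly in the index. Put
\[
 \cA=\{z_i:i\ge2\},\qquad\cB=\{\sigma z_i:i\le-2\}.
\]
In the tree of a finite subset of $\cA\cup\cB$, call an edge \emph{mixed} if each of its sides contains points of both $\cA$ and $\cB$.

\begin{lem}\label{lem:mixed}
The length of a mixed edge is divisible by $k$.
\end{lem}

\begin{proof}
At each endpoint there are at least two further branches, and together they contain points of both types. So we can choose $a_1\in\cA$ and $b_1\in\cB$ in different branches at one endpoint, and $a_2,b_2$ likewise at the other. The length is then $v((a_1,a_2;b_1,b_2))$.
\end{proof}

\subsection{A determinant of first jets}
Let $L\ge2J$, and suppose that the number of monomials
\begin{equation}\label{eq:monomials}
 X^iY^j\qquad(i\ge0,\quad 0\le j\le J,\quad i+2j\le L)
\end{equation}
is $2m$. Given $m$ points $a\in\cA$ and $m$ points $b\in\cB$, let $\Delta$ be the determinant of these monomials evaluated at the jets $(z,z')$ of the $2m$ points. Put
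\[
 \mathcal I=\Delta^m\Big/\prod_{a,b}(a-b)^L.
\]
The substitutions $z\mapsto z+c$ and $z\mapsto cz$, with $c\in K^\times$, act triangularly on the span of \eqref{eq:monomials}, with determinants $1$ and $c^{Lm}$. The substitution $z\mapsto1/z$ permutes the monomials, up to signs and a factor $z^{-L}$. Hence $\mathcal I$ is invariant under $\PGL_2(K)$ up to sign.

There are $D_w=1+\min\{J,w,L-w\}$ monomials of total degree $w$. Define
\[
 \varphi_e(s)=\min\Big\{\sum_{w=0}^L\big(ewd_w-d_w(D_w-d_w)\big):0\le d_w\le D_w,\ \sum_wd_w=s\Big\}.
\]
Equivalently, $\varphi_e(s)$ is the sum of the $s$ smallest of the nonnegative numbers
\begin{equation}\label{eq:list}
 ew-D_w+2l-1\qquad(0\le w\le L,\quad1\le l\le D_w).
\end{equation}

\begin{lem}\label{lem:local}
Root the tree of the $2m$ points at a central vertex. Let $a_E$ and $b_E$ count the points of $\cA$ and of $\cB$ beyond the edge $E$. Then
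\[
 \frac{v(\mathcal I)}m\ge\sum_E\Big(\varphi_{e_E}(a_E+b_E)-\frac Lme_Ea_Eb_E\Big).
\]
Moreover, $a_Eb_E\neq0$ exactly when $E$ is mixed.
\end{lem}

\begin{proof}
The last assertion holds because $a_E+b_E\le m$. Choose a coordinate in which all the points are integral and the branches at the root are the residue classes. Then $v(\prod(a-b))=\sum_Ee_Ea_Eb_E$. Put $\tau_E=t^{e_E}$. A point reached from the root through the edges $E_1,\dots,E_l$ has the form
\[
 z=c_{E_1}+\tau_{E_1}\big(c_{E_2}+\tau_{E_2}(\cdots(c_{E_l}+\tau_{E_l}c_z)\cdots)\big),
\]
with all $c_E$ and $c_z$ integral. Regard $\Delta$ as a polynomial over $\Z$ in the $\tau$'s, the $c$'s, and their derivatives. It suffices to show, for each edge $E$, that every monomial has weight at least $\varphi_{e}(a_E+b_E)$, where $e=e_E$, the variables $\tau=\tau_E$ and $\tau'$ have weights $e$ and $e-1$, and all other variables have weight $0$.

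The points beyond $E$ have the form $c+\tau y$, and the other points do not involve $\tau$. After a translation we may take $c=0$. The substitution $(X,Y)\mapsto(\tau X,\tau Y+\tau'X)$ preserves total degree. In degree $w$, its matrix entry from $X^{w-j}Y^j$ to $X^{w-l}Y^l$ is $\binom jl\tau^{w-j+l}(\tau')^{j-l}$, of weight $ew-(j-l)$. A $d\times d$ minor of this block therefore has weight at least $ewd-d(D_w-d)$. Laplace expansion along the points beyond $E$, followed by the Cauchy--Binet formula, gives the required bound.
\end{proof}

The rank of the monomials \eqref{eq:monomials} on a finite set of jets is projectively invariant. By indiscernibility, all infinite subsets of $\{(z_i,z_i')\}$ thus have the same Zariski closure $W$, and so $W$ is geometrically irreducible. The jets of the $\sigma z_i$ have closure $\sigma W$, the image of $W$ under the birational map that $\sigma$ induces on jets.

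\begin{prop}\label{prop:curve}
$W$ is a curve.
\end{prop}

\begin{proof}
Otherwise $W$ and $\sigma W$ are both the plane, and we can choose the points so that $\Delta\ne0$. Take $J=5$ and $L=254$, so that $m=750$. For $e=2$, the values $0,1,\dots,13$ occur in \eqref{eq:list} with multiplicities
\[
 1,1,1,2,2,2,2,3,1,4,1,4,1,5.
\]
They are followed by $15,17,\dots,253$, six times each. The $i$-th of these $750$ numbers exceeds $(2i-1)/6$ by at least $1/2$ for $i\ge2$, and by at least $3$ for $i\ge20$. Hence, for $2\le s\le750$,
\[
 \varphi_2(s)\ge\frac{s^2}6+\max\Big\{\frac s6,\,3s-60\Big\}>\frac{s^2}6+\frac{s^2}{375}=\frac{Ls^2}{2m}.
\]
Also $\varphi_e\ge\frac e2\varphi_2$ for $e\ge2$. By Lemma~\ref{lem:mixed}, every mixed edge makes a positive contribution in Lemma~\ref{lem:local}. The other edges make nonnegative contributions. Since $\sum_vv(\mathcal I)=0$, there are no mixed edges at any place. The cross-ratios $(a_1,a_2;b_1,b_2)$ are then constant, contrary to Lemma~\ref{lem:normalize}(2).
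\end{proof}

\subsection{Counting edges}
We say that we are in the \emph{rational case} if $W=\sigma W$ and this curve is the graph of a rational function $R\in K(X)$. Let $\nu(m)$ be the number of mixed edges, summed over all places, in the trees of $2m$ points of $\cA$ and $m$ points of $\cB$. In the rational case, let $\nu(m)$ count all edges instead. Up to a negligible error, it is independent of the points chosen.

\begin{lem}\label{lem:edges}
We have $\nu(m)/m=o(H)$ as $m\to\infty$ through the powers of $2$.
\end{lem}

\begin{proof}
Take $M$ points from each of $\cA$ and $\cB$. A \emph{cluster} at $v$ is a class of at least two points for one of the relations $\lambda_v\ge d$, with $d\ge1$. Its \emph{depth} is the least value of $\lambda_v$ on it. Outside the rational case, consider only clusters that contain points of both types. We claim that
\begin{equation}\label{eq:clusters}
 \sum_v\sum_S|S|\ll MH
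\end{equation}
uniformly in $M$, where $S$ runs over the clusters at $v$.

The place at infinity and the depths $d\ge p$ contribute negligibly. Let $\Phi$ be a reduced equation of $W\cup\sigma W$. By Lemma~\ref{lem:depth}, applied in the coordinates $z$ and $1/z$, each point lies in $O(H)$ clusters with $2\le d<p$. Here we avoid the finitely many points at which that lemma does not apply. In the rational case the same holds for $d=1$. In the other case, fix $a_1,a_2\in\cA$ and $b_1,b_2\in\cB$. These four points are pairwise incongruent outside $O(H)$ places. At any other place, a cluster of depth $1$ avoids one of the pairs $a_l,b_l$, and it contains $a\in\cA$ and $b\in\cB$ with $\lambda_v(a,b)=1$. Then $(a,a_l;b,b_l)$ has a simple zero, which is impossible. This proves \eqref{eq:clusters}.

Now choose the $3m$ points at random among our $2M$ points. The edges being counted give distinct clusters that each contain at least two chosen points. For a given cluster $S$, this has probability $O(\min\{1,(m|S|/M)^2\})$. Therefore
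\[
 \sum_{m=2^j\le M/2}\frac{\nu(m)}m\ll H+\sum_v\sum_S\frac{|S|}M\ll H.
\]
As $M$ is arbitrary, the standard parts of $\nu(2^j)/(2^jH)$ are summable.
\end{proof}

\section{Proof of Proposition~\ref{prop:main}: reduction to the rational case}\label{sec:rational}

\begin{prop}\label{prop:rational}
We are in the rational case.
\end{prop}

\begin{proof}
Suppose not. We first show that the cross-ratios have few zeros and poles, and then that they are negligible.

\begin{claim}\label{claim:radical}
For $a_1,a_2\in\cA$ and $b_1,b_2\in\cB$, the cross-ratio $(a_1,a_2;b_1,b_2)$ has negligibly many distinct zeros and poles.
\end{claim}

\begin{poc}
Take $J=1$ and $L=m$ in \eqref{eq:monomials}. These $2m$ monomials are linearly independent on $W\cup\sigma W$, and they have rank at least $m$ on each of $W$ and $\sigma W$. By Rado's theorem on independent transversals, $\Delta\ne0$ for some choice of the points. By indiscernibility, this holds for every choice. The list \eqref{eq:list} begins $0,e-1,e+1,2e-1,2e+1,\dots$, so $\varphi_e(s)\ge e\lfloor s^2/4\rfloor-1$ for $s\le m$. Lemma~\ref{lem:local} gives
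\begin{equation}\label{eq:loewner}
 \sum_v\sum_E\Big(e_E\Big\lfloor\frac{(a_E-b_E)^2}4\Big\rfloor-1\Big)\le0.
\end{equation}
The summand does not depend on which side of $E$ is used, and it is nonnegative unless $E$ is mixed.

Fix $2m$ points of $\cA$ and $m$ points of $\cB$. Apply \eqref{eq:loewner} to a random half of the former together with all of the latter. Each edge of the smaller tree is a union of edges of the tree of all $3m$ points. The edges of the larger tree that do not arise in this way have $|a_E-b_E|\le1$. Hence
\[
 \sum_v\sum_{E\text{ mixed}}(a_E-b_E)^2\le5\nu(m),
\]
where $E$ now runs over the larger tree. Suppose that $E$ divides the $2m$ points of $\cA$ in the proportions $\theta_E$ and $1-\theta_E$. Then $a_E$ has variance at least $m\theta_E(1-\theta_E)/2$. By Lemma~\ref{lem:edges},
\[
 \sum_v\sum_{E\text{ mixed}}\theta_E(1-\theta_E)=o(H).
\]
At a zero or pole of $(a_1,a_2;b_1,b_2)$, some mixed edge separates $a_1$ from $a_2$. So the number of these places is $o(H)$ on average over $a_1,a_2$. The claim follows by indiscernibility.
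\end{poc}

Let $\cY$ be the smooth projective model of $W$ over $\Omega$, with coordinate functions $z$ and $w$. Let $P_i\in\cY$ be the point $(z_i,z_i')$, and let $d$ be the degree of $z$. Fix $b_0\in\cB$. For $b=\sigma z_j$, put
\[
 g_b=\frac{w-b'}{z-b}-\frac{w-b_0'}{z-b_0}.
\]
Then $g_b(P_i)-g_b(P_l)$ is the logarithmic derivative of $(z_i,z_l;b,b_0)$. For large $i$ and $l$, it lies in $\cE$ by Claim~\ref{claim:radical} and indiscernibility. Thus, up to an additive constant, $g_b$ belongs to the field
\[
 \mathcal M=\{f\in\Omega(\cY):f(P_i)\in\overline\cE\text{ for all large }i\}.
\]
Evaluation at the $P_i$ shows that $\mathcal M$ and $\Omega$ are linearly disjoint over $\overline\cE$. So $\mathcal M$ is the function field of a curve $\cY_0$ over $\overline\cE$, and there is a finite map $\psi:\cY\to\cY_0$ over $\Omega$. Call a point of $\cY$ \emph{small} if its image lies in $\cY_0(\overline\cE)$. The points $P_i$ with $i$ large are small, and the poles of $g_b$ form a union of fibers of $\psi$ consisting of small points.

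From now on let $j$ be large and $b=\sigma z_j$. The fiber $z^{-1}(b)$ has $d$ points. Let $T_b$ be this fiber if $W\ne\sigma W$, and this fiber with $\sigma P_j$ removed if $W=\sigma W$. In the second case $d\ge2$, so $T_b$ is always nonempty. Outside a fixed finite set, the poles of $g_b$ are exactly the points of $T_b$. Hence $T_b$ consists of small points and is a union of fibers of $\psi$. In particular, $z$ is constant on infinitely many fibers of $\psi$, and so it factors through $\psi$.

\begin{claim}\label{claim:small}
Every point of $z^{-1}(b)$ is small.
\end{claim}

\begin{poc}
We may assume $W=\sigma W$, and we must show that $\sigma P_j$ is small. The degree of $\psi$ divides both $d$ and $d-1$, so we can identify $\cY$ with $\cY_0$.

Suppose that $d\ge3$. Let $\Gamma$ be a component, other than the diagonal, of the curve $z(P)=z(P^*)$ in $\cY\times\cY$. On $z^{-1}(b)$ it defines a directed graph whose in-degrees and out-degrees are all equal and positive. As $d\ge3$, some arc avoids $\sigma P_j$. Thus $\Gamma$ has infinitely many $\overline\cE$-points, and it is defined over $\overline\cE$. Since $\sigma P_j$ has a small neighbor, it is small.

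Suppose that $d=2$. Let $\iota$ be the covering involution of $z$. It commutes with $\sigma$. The automorphism $\iota\sigma$ sends the small points $P_j$ to small points, so it is defined over $\overline\cE$. Consider the differential $\omega=dz/(w-w\circ\iota)$. The form $g_b\omega$ has a simple pole with residue $1$ at $\iota\sigma P_j$. Therefore the ratio of $\omega$ to a fixed differential over $\overline\cE$ takes values in $\overline\cE$ at infinitely many small points. So $\omega$ is defined over $\overline\cE$.

The map $\sigma$ multiplies both $dz$ and $w-w\circ\iota$ by $\partial\sigma/\partial z$, and hence it preserves $\omega$. The stabilizer of a nonzero rational differential on a curve is finite, or is the group of translations of $\mathbb G_a$, $\mathbb G_m$, or an elliptic curve. In every case it contains only finitely many involutions. Thus $\sigma$ is defined over $\overline\cE$, and $\sigma P_j$ is small.
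\end{poc}

For two such values $b_1,b_2$, Claim~\ref{claim:small} and Lemma~\ref{lem:descent}(1) show that a scalar multiple of $(z-b_1)/(z-b_2)$ lies in $\mathcal M$. Hence $(z_i,z_l;b_1,b_2)$ is negligible for large $i$ and $l$. This contradicts Lemma~\ref{lem:normalize}(2).
\end{proof}

\section{Proof of Proposition~\ref{prop:main}: the case of several poles}\label{sec:poles}

All the points $z_i,\sigma z_i$ now satisfy one equation $z'=R(z)$, whose coefficients have height $O(H)$. Let $r$ be the degree of the polar divisor of the vector field $R(z)\,\partial/\partial z$ on $\PP^1$. A change of coordinate over $K$ adds a regular vector field, so this divisor is independent of the coordinate and is stable under $\sigma$. If $r=0$, we have a Riccati equation, and the cross-ratios of its solutions lie in $\cC$. Lemma~\ref{lem:normalize}(3) therefore gives $r\ge1$. In this section we rule out $r\ge2$.

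After a constant change of coordinate, write $R=R_1/R_0$, where $R_0,R_1\in\F[x][X]$ are coprime over $K$, $\deg R_0=r$, and $\deg R_1\le r+2$. Regard them as forms of degrees $r$ and $r+2$, with resultant $\rho\neq0$. A solution $z=\xi/\eta$ satisfies
\[
 R_0(\xi,\eta)(\xi'\eta-\xi\eta')=R_1(\xi,\eta).
\]
Thus $v(R_0(\xi,\eta))\le v(R_1(\xi,\eta))$ whenever $\xi,\eta$ are primitive at $v$. This has two consequences. First, $R_0(\xi,\eta)$ divides $\rho$ when $\xi,\eta$ are coprime polynomials. Second, bounding the smaller of the two valuations by the resultant and summing over all places gives
\begin{equation}\label{eq:solutions}
 h(z)\ll h(R)\qquad\text{for every solution }z,
\end{equation}
where $h(R)$ is the projective height of the coefficients of $(R_0,R_1)$.

\subsection{Removing short edges}

\begin{lem}\label{lem:allpowers}
A cross-ratio of four points of $\cA$ has valuation divisible by $k$ outside a negligible set of places.
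\end{lem}

\begin{proof}
Put $G=\rho^2/R_0\in K(X)$. For $y\in\cA\cup\cB$, the element $G(y)$ is a polynomial of degree $O(H)$, and $v(G(y)-G(y^*))\ge\lambda_v(y,y^*)$ at finite places. By the differential equation, the $l$-th derivative of $G(y)$ is $G_l(y)$ for some $G_l\in K(X)$. At a root of $R_0$, the pole order of $G_l$ increases strictly with $l$. So the $G_l$ are linearly independent.

Let $M$ divide $N$, both standard. We can therefore choose $N$ points from each of $\cA$ and $\cB$ so that any $2M$ of the polynomials $G(y)$ have nonzero Wronskian. For $y$ among these $2N$ points, put $m_v(y)=\max_{y^*\ne y}\lambda_v(y,y^*)$. We claim that
\begin{equation}\label{eq:nearest}
 \sum_v\sum_ym_v(y)\ll N^2H/M+NM^2H.
\end{equation}

First consider only $2M$ of the points, with $m_v$ defined within this subset. Order them, and in their Wronskian subtract from each $G(y)$ the value at the nearest earlier point. A class of size $s\ge2$ has $s-1\ge s/2$ members other than its first. So at a finite place the Wronskian has order at least $\frac12\sum_ym_v(y)-2M^2$. This is at least $\frac14\sum_ym_v(y)$ if some $m_v(y)$ exceeds $8M^2$. The Wronskian has degree $O(MH)$, so the values $m_v(y)>8M^2$ have sum $O(MH)$.

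Now divide the $2N$ points into blocks of size $M$, and apply this to each pair of blocks. The values exceeding $8M^2$ contribute $O(N^2H/M)$ to \eqref{eq:nearest}. By Lemma~\ref{lem:depth}, the smaller values contribute $O(NM^2H)$. The place at infinity contributes $O(NH)$. This proves \eqref{eq:nearest}.

Put $\varepsilon_y=1$ on $\cA$ and $\varepsilon_y=-1$ on $\cB$. Sum $(\sum_{y\in S}\varepsilon_y)^2$ over all $v$, all $d\ge1$, and all classes $S$ of $\lambda_v\ge d$ with $|S|\ge2$. Using \eqref{eq:product}, we obtain
\[
 \sum_v\sum_E(a_E-b_E)^2\le\sum_v\sum_ym_v(y)+\sum_{y\ne y^*}\varepsilon_y\varepsilon_{y^*}\big(h(y)+h(y^*)\big).
\]
The last sum equals $-2\sum_yh(y)\le0$. With $N=M^3$, it follows that $N^{-2}\sum_v\sum_E(a_E-b_E)^2=o(H)$.

Suppose that a cross-ratio of four points of $\cA$ has valuation not divisible by $k$. By Lemma~\ref{lem:mixed}, some edge has a side containing two of the four points and no point of $\cB$. For a given edge and four random points, this has probability $O((a_E-b_E)^2/N^2)$. Averaging and indiscernibility complete the proof.
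\end{proof}

\subsection{A local inequality}
For disjoint finite sets $U,V\subset\cA$, consider the pairing of divisors of degree zero on $U$ and on $V$ that sends $(y_1-y_2,\,y_3-y_4)$ to the logarithmic derivative of $(y_1,y_2;y_3,y_4)$. Let $\Lambda(U,V)$ be its matrix in $\Z$-bases. The pairing is induced by the Loewner kernel $(R(y)-R(y^*))/(y-y^*)$.

The polynomial part of $R$ has degree at most $2$, so it contributes nothing on divisors of degree zero. The remainder contributes a nonsingular $r\times r$ B\'ezout matrix, divided by $R_0(y)R_0(y^*)$. Hence $\Lambda(U,V)$ always has rank at most $r$. When $|U|=|V|=s:=r+1$, we get
\begin{equation}\label{eq:bezout}
 \det\Lambda(U,V)=\pm c_R\,F(U)F(V),\qquad F(\{y_1,\dots,y_s\})=\frac{\prod_{i<j}(y_i-y_j)}{\prod_iR_0(y_i)},
\end{equation}
with $c_R\in K^\times$. Put $\delta_v(U,V)=v(\det\Lambda(U,V))$. Logarithmic derivatives have at most simple poles, so $\delta_v\ge-r$.

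Call a vertex \emph{occupied} if some point hangs from it.

\begin{lem}\label{lem:positive}
Let $r\ge2$, let $v$ be a finite place, and consider $N$ points of $\cA$, with $N$ standard and sufficiently large in terms of $r$. Suppose that their tree has at least two occupied vertices, that each occupied vertex carries at least $2s$ points, and that every edge has length at least $2$ and at most $O(\log p)$. Then the mean of $\delta_v(U,V)$ over disjoint $s$-element subsets $U,V$ is at least $1/100$.
\end{lem}

\begin{proof}
Let $\ell+1$ be the number of occupied vertices.

\begin{claim}\label{claim:schur}
We have $\ell\le r$. If $U$ and $V$ occupy the same $j+1$ vertices, then $\delta_v(U,V)\ge\ell-2j$.
\end{claim}

\begin{poc}
Enlarge each of $U$ and $V$ by one point from every other occupied vertex, keeping them disjoint. The residue of the pairing is the overlap form on divisors of degree zero on the occupied vertices. This integral form is positive definite of rank $\ell$. Its determinant is less than $p$, so it is nonsingular over $\F$.

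On each side, choose a basis whose first $r-j$ vectors are differences of points at the same vertex. The matrix is then integral, apart from an $\ell\times\ell$ block whose inverse is divisible by $t$. The Schur complement of this block has rank at most $r-\ell$, and it is congruent to the leading $(r-j)\times(r-j)$ block. So $\ell\le r$, and the leading block has corank at least $\ell-j$ modulo $t$. In the original matrix $\Lambda(U,V)$, the polar block has determinant of valuation $-j$, and its Schur complement is congruent to the same leading block. The claim follows.
\end{poc}

Root the tree at a central vertex. Give each point mass $s/N$. Let $y_c$ be the mass hanging from a vertex $c$, and let $x_E\le s/2$ be the mass beyond an edge $E$. Let $n_E(U)$ count the points of $U$ beyond $E$. By \eqref{eq:bezout}, $v(F(U))$ equals $\frac12\sum_Ee_En_E(U)^2$ plus an affine function of the indicator of $U$. So among distributions on $U$ in which all points are equally likely, its mean depends only on the variances of the $n_E$. For a uniformly random $U$, the variance of $n_E$ is $x_E(1-x_E/s)+O(1/N)$.

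We compare this with a \emph{balanced} distribution. Arrange arcs of lengths $y_c$ around a circle of length $s$, in depth-first order, and place $s$ equally spaced marks with a uniformly random offset. At each vertex, choose at random as many points for $U$ as its arc has marks, and equally many other points for $V$. Now $n_E$ has variance $\{x_E\}(1-\{x_E\})$, where braces denote the fractional part. This is the least possible variance of an integer-valued variable with mean $x_E$.

Put $\gamma(x)=x(1-x/s)-\{x\}(1-\{x\})$. For an occupied vertex $c$ other than the root, write $x_c=x_E\ge y_c$, where $E$ is the first edge from $c$ towards the root. Keep only these edges, each of length at least $2$. The balanced sample meets $c$ with probability $\min\{1,y_c\}$. By Claim~\ref{claim:schur}, the mean in the lemma is therefore at least
\begin{equation}\label{eq:mean}
 1+\sum_c\big(1-2\min\{1,y_c\}\big)+\sum_{c\ne\text{root}}2\gamma(x_c)-O(1/N),
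\end{equation}
with $c$ running over the occupied vertices. Apart from the error term, this is at least $\sum_{c\ne\text{root}}g(x_c)$, where
\[
 g(x)=2\gamma(x)+1-2\min\{1,x\}.
\]

For $x\le1$ we have $\gamma(x)=(1-1/s)x^2$, so $g(x)\ge1/4$. On each interval between consecutive integers, $\gamma$ is a quadratic with leading coefficient $1-1/s$, and it is at least $1-1/s$ at $1,\dots,s-1$. Hence $\gamma(x)\ge\frac34(1-1/s)$ for $1\le x\le s/2$. If $s\ge4$, this gives $g\ge1/8$, and we are done.

Let $s=3$. On $[1,3/2]$ we have $g(x)=\frac43(x-\frac32)^2$. So we are done unless every $x_c$ exceeds $1.4$. In that case, suppose first that the root is unoccupied or that $\ell=2$. Then the root has mass less than $0.2$, or some other occupied vertex does. Either way, the main term of \eqref{eq:mean} is at least $1$.

It remains to treat a tree with two vertices and one edge, with $1.4<x=x_E\le1.5$. If $(n_E(U),n_E(V))$ is $(1,2)$ or $(2,1)$, take as first basis vectors the differences of the two points sharing a vertex. The leading entry of $\Lambda(U,V)$ is the logarithmic derivative of a cross-ratio congruent to $1$ modulo $t^2$, so it vanishes at $v$. Only the last entry can have a pole, and so $\delta_v\ge0$. Couple the two balanced samples so that each of these two patterns has probability $x-1$, and $(1,1)$ has probability $3-2x$. The mean is then at least $2\gamma(x)-(3-2x)-O(1/N)>1/2$.
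\end{proof}

\begin{prop}\label{prop:onepole}
We have $r=1$.
\end{prop}

\begin{proof}
Suppose that $r\ge2$, and take $N$ points of $\cA$, with $N$ a large power of $2$. Let $D_v$ be the mean of $\delta_v(U,V)$. Then $D_v\ge-r$ and $\sum_vD_v=0$.

Call a point \emph{light} at $v$ if its vertex carries fewer than $2s$ points, and let $l_v$ count the light points. Lemma~\ref{lem:edges} gives $\sum_vl_v/N=o(H)$. Discard the places with $l_v>N/(4s)$, the place at infinity, and the places having an edge of length $1$ or of length greater than $\log p$. By Lemma~\ref{lem:allpowers} and \eqref{eq:product}, we discard $o(H)$ places.

At a remaining place, $U\cup V$ contains a light point with probability at most $2sl_v/N\le1/2$. If the other points all hang from one vertex, then $D_v\ge-O(l_v/N)$. Otherwise Lemma~\ref{lem:positive} applies to them and gives $D_v\ge1/200-O(l_v/N)$. So the second alternative occurs at only $o(H)$ places.

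It follows that the tree of four random points has an edge at $o(H)$ places on average. By indiscernibility, the number of such places is negligible for any four points of $\cA$. Their cross-ratio is not in $\cC$: otherwise, in a frame from $\cA$, the function $R$ would have infinitely many zeros. By \eqref{eq:mason}, the cross-ratio is negligible. In a frame from $\cA$, all points of $\cA$ are thus negligible, and hence $R$ is defined over $\cE$. By \eqref{eq:solutions}, the points of $\cB$ are negligible too. This contradicts Lemma~\ref{lem:normalize}(2).
\end{proof}

\section{Proof of Proposition~\ref{prop:main}: the case of one pole}\label{sec:onepole}

The pole is a $K$-rational fixed point of $\sigma$. Choose the coordinate so that the pole is $0$ and $\sigma(z)=-z$. Then $R$ is odd, so $R(z)=c_0/z+c_1z$ with $c_0\ne0$. Thus
\[
 (z_i^2)'=2c_0+2c_1z_i^2.
\]
Consequently the points $z_i^2$ and $\infty$ have cross-ratios in $\cC$, whereas the points $z_i^2$ and $0$ do not. Let $u_i,\beta,\pi$ be the points $z_i^2,\infty,0$ in the frame $z_1^2,z_2^2,z_3^2$. Then
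\begin{equation}\label{eq:square}
 z_i^2=c\,\frac{[u_i,\pi]}{[u_i,\beta]},\qquad c\in K^\times,\quad u_i,\beta\in\PP^1(\cC),\quad\pi\notin\PP^1(\cC).
\end{equation}
The points $u_i,\beta$ cannot all be constant, since $\pi$ would then have no unramified point over any $u_i$. In particular, the characteristic is positive.

\subsection{A finer scale}
Lemma~\ref{lem:levels} applies, with the same proof, to the levels of the sets $\{\beta\}\cup\{u_i:i\in I\}$. We refer to its cases (a) and (b). In both cases, let $Q\ge p$ be the level of $\{\beta,u_0,u_1,\dots\}$, and let a tilde denote the $Q$-th root. In case (b), the points $\tilde\beta,\tilde u_1,\tilde u_2,\dots$ lie in $\PP^1(\cC)$, and $\tilde u_0$ does not. For the rest of the section we use the scale
\[
 H=h(\pi)+h(\tilde\beta).
\]

Since $Q$ is odd, \eqref{eq:square} shows that the parity of $\lambda_v(u_i,\pi)+\lambda_v(\tilde u_i,\tilde\beta)$ is independent of $i\ge0$. Comparing with a point of the frame gives $s(u_i,\pi)\le h(\tilde u_i)+2h(\tilde\beta)+h(\pi)$. By \eqref{eq:ram}, the values $\lambda_v(u_i,\pi)\ge2$ have sum at most $4h(\pi)$. Hence $h(u_i)\le h(u_i)/Q+4H$. So $h(u_i)\le8H$, and every $\tilde u_i$ is negligible. The same argument works in the frame of any three of the points $u_0,u_1,\dots$. A change between such frames therefore alters $H$ by a bounded factor. It alters the functions $\lambda_v$ only at negligibly many places.

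Any three of the $u_i$ are pairwise incongruent outside a negligible set. At the remaining places, one of the three is congruent to neither $\pi$ nor $\beta$. So, outside a negligible set,
\begin{equation}\label{eq:parity}
 \lambda_v(u_i,\pi)\equiv\lambda_v(\tilde u_i,\tilde\beta)\pmod2.
\end{equation}
For $j\ge4$, Lemma~\ref{lem:constants} shows that $\mu(u_j,\pi)$ is negligible. The same holds for $\mu(\tilde u_j,\tilde\beta)$: this is trivial if $\tilde\beta$ is negligible, and otherwise it follows from Lemma~\ref{lem:targets}(1) and indiscernibility.

Call an index $a$ \emph{admissible} if $a\ge4$ in case (a), or $a=0$ in case (b). Put $Z_i=\{v:\lambda_v(u_i,\pi)=1\}$.

\begin{lem}\label{lem:Za}
If $a$ is admissible, then $Z_a$ is not negligible.
\end{lem}

\begin{proof}
Suppose that the sets $Z_j$ with $j\ge4$ are negligible. In case (b) this always holds, by \eqref{eq:parity}. By Lemma~\ref{lem:constants}, $\pi$ is negligible in the frame $u_4,u_5,u_6$. Hence $\tilde\beta$ is not negligible.

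In case (a), \eqref{eq:parity} makes $s(\tilde u_j,\tilde\beta)$ negligible for all $j\ge4$. Lemma~\ref{lem:targets}(2) then contradicts the definition of $Q$.

In case (b), work in the frame $u_4,u_5,u_6$. By \eqref{eq:product} and \eqref{eq:ram}, applied to the negligible element $\tilde u_0\notin\cC$, the number $s(\tilde u_0,\tilde\beta)$ is not negligible. At all but negligibly many of the places it counts, $\lambda_v(u_0,\pi)$ is odd by \eqref{eq:parity} and at most $1$ by \eqref{eq:ram}.
\end{proof}

\subsection{A linear dependence}
For admissible $a$ and $j>a+3$, define
\[
 f_{a,j}=z_j\left(\frac{[\tilde u_j,\tilde\beta]}{[\tilde u_j,\tilde u_a]}\right)^{(Q-1)/2}.
\]
With compatible homogeneous coordinates, \eqref{eq:square} gives
\begin{equation}\label{eq:fsquare}
 f_{a,j}^2=\frac{c\,[u_j,\pi]}{[\tilde u_j,\tilde\beta][\tilde u_j,\tilde u_a]^{Q-1}}
 =\frac{c\,[u_j,\pi][\tilde u_j,\tilde u_a]}{[\tilde u_j,\tilde\beta][u_j,u_a]}.
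\end{equation}

\begin{lem}\label{lem:span}
For each admissible $a$, the elements $f_{a,j}$ span a finite-dimensional space over $\cC$.
\end{lem}

\begin{proof}
Fix $N+1$ indices $j$, with $N\ge2$. We check the hypotheses of Lemma~\ref{lem:wronskian}. Let $S$ consist of the places where two of the points $u_a,u_j$ are congruent, where \eqref{eq:parity} fails for one of them, or where some $\lambda_v(u_j,\pi)$ or $\lambda_v(\tilde u_j,\tilde\beta)$ exceeds $1$. This set is negligible. By \eqref{eq:fsquare}, the ratios of the $f_{a,j}$ are units outside $S$. The same formula and \eqref{eq:ram} give
\[
 2\sum_v\max_jv(f_{a,j})\le h(\tilde\beta)+(Q-1)h(\tilde u_a)+\sum_{v\in S}\big(1+r_v(\pi)\big)\ll H,
\]
uniformly in $N$.

Let $v\in Z_a\setminus S$. By \eqref{eq:parity}, $\tilde\beta$ is congruent to $\tilde u_a$. Thus $\lambda_v(u_a,\beta)\ge Q$ and $\lambda_v(\pi,\beta)=1$. Rescale $z$ so that the $z_j$ are units at $v$. By \eqref{eq:square}, we have $v(z_a)<0$, and $v(z_j^2-z_l^2)=1$ for distinct $j,l$. So each $v(z_j+z_l)$ is $0$ or $1$. For distinct $j,l,m$, the $k$-th power $(z_a,z_j;-z_l,-z_m)$ has valuation $v(z_j+z_m)-v(z_j+z_l)$, which must therefore be $0$. It follows that all the $z_j$ are congruent. As $\tilde\beta$ and $\tilde u_a$ are congruent, all ratios of the $f_{a,j}$ are congruent to $1$ at $v$.

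If these $N+1$ elements are linearly independent, then Lemma~\ref{lem:wronskian} gives $N|Z_a|\ll H$. By Lemma~\ref{lem:Za}, this bounds $N$.
\end{proof}

\subsection{Finishing the proof}
Fix a nonprincipal ultrafilter on the positive indices $j$. The \emph{locus} of a sequence of points with coordinates in $\cC$ is the smallest closed set over $\overline\cC$ that contains almost all of them. It is irreducible, and a polynomial over $\Omega$ that vanishes at almost all of the points vanishes on the locus. By Lemma~\ref{lem:span}, for each admissible $a$ the element $f_{a,j}$ is the value of a fixed linear form over $K$ at a point $\mathbf c_{a,j}$ with coordinates in $\cC$.

\begin{lem}\label{lem:inC}
We have $\tilde u_j\in\PP^1(\cC)$ for all $j\ge1$.
\end{lem}

\begin{proof}
We may assume that we are in case (a). Let $Z$ be a normal projective model of the locus of $(u_j,\mathbf c_{4,j},\mathbf c_{5,j})$. Dividing the identities \eqref{eq:fsquare} for $a=4$ and $a=5$ shows that $\tilde u_j$ is the value at the $j$-th point of a nonconstant function $\phi\in\Omega(Z)$.

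For $a\ge6$, adjoining the coordinates $\mathbf c_{a,j}$ gives a locus that dominates $Z$. By \eqref{eq:fsquare}, the product of $[\phi,\tilde u_a]/[\phi,\tilde u_4]$ with a function defined over $\overline\cC$ becomes a square on this locus. For all but finitely many $a$, the divisor $\phi=\tilde u_a$ is reduced. It is then defined over $\overline\cC$, by Lemma~\ref{lem:descent}(2). For two such indices $a,b$, Lemma~\ref{lem:descent}(1) applies to $[\phi,\tilde u_a]/[\phi,\tilde u_b]$. Hence some cross-ratio $(\tilde u_j,\tilde u_l;\tilde u_a,\tilde u_b)$ lies in $\overline\cC\cap K=\cC$. By indiscernibility, all cross-ratios of the $\tilde u_j$ lie in $\cC$.
\end{proof}

\begin{lem}\label{lem:frobenius}
We have $u_j\in\PP^1(\F_Q)$ for all $j\ge1$, and $\beta=\pi^Q$.
\end{lem}

\begin{proof}
Fix an admissible $a$. By Lemma~\ref{lem:inC} and the definition of $Q$, exactly one of $\tilde\beta$ and $\tilde u_a$ lies outside $\PP^1(\cC)$. Call it $y$. It is $\tilde\beta$ in case (a), and $\tilde u_0$ in case (b).

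Let $Z$ be the normalization of the locus of $(u_j,\tilde u_j)$ in $\PP^1\times\PP^1$, with projections $u$ and $\tilde u$. The divisors $u=\pi$ and $\tilde u=y$ are reduced, and neither has a component defined over $\overline\cC$. The other two brackets in the last expression of \eqref{eq:fsquare} have divisors defined over $\overline\cC$. Adjoining the coordinates $\mathbf c_{a,j}$ and applying Lemma~\ref{lem:descent}(2), we find that the divisors $u=\pi$ and $\tilde u=y$ coincide.

So the locus is a curve, and this common fiber lies over the single point $(\pi,y)$. That point is smooth, because it is not defined over $\overline\cC$. Both projections therefore have degree $1$. Thus there is a M\"obius transformation $g$ with $g(y)=\pi$ and $g(\tilde u_j)=\tilde u_j^{\,Q}$ for infinitely many $j$. The cross-ratios of these $\tilde u_j$ equal their own $Q$-th powers, so they lie in $\F_Q$. By indiscernibility, all cross-ratios of the $u_i$ are constant. This excludes case (b). In case (a), they all lie in $\F_Q$. Hence $\tilde u_j=u_j\in\PP^1(\F_Q)$, the map $g$ is the identity, and $\tilde\beta=\pi$.
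\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
By Lemma~\ref{lem:frobenius} and \eqref{eq:square}, after rescaling $z$ we have
\[
 z_j=\pm(\pi-u_j)^{(1-Q)/2}\qquad(j\ge4).
\]
So the $k$-th power $(z_4,z_5;-z_6,-z_7)$ equals $w(\pi)$ for some $w\in\F_Q(X)$. At a point $\alpha\in\F_Q\setminus\{u_4,\dots,u_7\}$, the function defining $z_j$ has the value $\varepsilon_j=\pm\chi(\alpha-u_j)$, where $\chi$ is the quadratic character. By \eqref{eq:frob}, the order of $w$ at $\alpha$ is
\[
 -\tfrac12(\varepsilon_4-\varepsilon_5)(\varepsilon_6-\varepsilon_7).
\]
Weil's bound for character sums shows that this equals $\pm2$ for $Q/4+O(\sqrt Q)$ values of $\alpha$. The separable map $\pi$ has an unramified point over one of them. Hence $k=2$.

The points $z_1,\dots,z_5$ now satisfy alternative (ii) of the proposition. This contradicts the choice of $A$ in Section~\ref{subsec:limit}.
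\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:end}

We return to a standard field $\F$, which need not be algebraically closed, and put $K=\overline\F(x)$.

\begin{lem}\label{lem:extension}
If a $k$-configuration $(A,\sigma)$ contains a set $A_0$ satisfying alternative \textup{(i)} of Proposition~\ref{prop:main}, then it is constant.
\end{lem}

\begin{proof}
Choose a coordinate in which $\sigma$ and $A_0=\{a_1,\dots,a_5\}$ are constant. Suppose that $z\in A$ is nonconstant. Then $(z,a_5;\sigma a_i,\sigma a_j)$ is a $k$-th power for $1\le i<j\le4$. In characteristic $p$, this remains true if we replace $z$ by a $p$-th root in $K$. So we may assume that $z$ is separable. But $z$ has no unramified point over $\sigma a_1,\dots,\sigma a_4$, contrary to the Riemann--Hurwitz formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $|A|\ge C_1\ge5$. Let $A^*=A\cup\{0\}$ and $\sigma(z)=-n/z$. Then
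\[
 (a_1,a_2;\sigma a_3,\sigma a_4)=\frac{(a_1a_3+n)(a_2a_4+n)}{(a_1a_4+n)(a_2a_3+n)}.
\]
If one of the $a_i$ is $0$, the two factors equal to $n$ cancel. So $(A^*,\sigma)$ is a $k$-configuration.

Suppose that it is constant, and fix a nonzero $s\in A$. The set $A^*\cup\sigma A^*$ contains $0,\infty,s$, and $-n/s$. Hence $A\subset s\F$ and $n\in s^2\F$, so $A$ is exceptional. By Lemma~\ref{lem:extension}, alternative (i) of Proposition~\ref{prop:main} therefore never occurs in $A^*$. Alternative (ii) requires $k=2$ and positive characteristic, and this proves (1).

For (2), we may assume that $\F\cap\overline\F_p$ is a finite field $\F_q$. The quotient by $\sigma$ is the map $\phi(z)=z-n/z$, which is defined over $\F(x)$. Consider the sets $B\subset\phi(A^*)$ in which no cross-ratio lies in $\F_q$. Applying Proposition~\ref{prop:main} to a set of preimages shows that $|B|<C_1$. Choose a maximal such $B$. Every other point of $\phi(A^*)$ forms a cross-ratio in $\F_q$ with three points of $B$. Each triple accounts for at most $q+1$ points, including its own. Since $\phi$ has degree $2$,
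\[
 |A|\le2\binom{C_1}3(q+1).
\]
The theorem follows with $C=C_1^3$.
\end{proof}

\end{document}
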